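\documentclass[reqno,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\setlist[enumerate]{label=(\arabic*),ref=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\epsilon}
\newcommand{\gap}{\trianglelefteq}
\newcommand{\pag}{\trianglerighteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Topological ubiquity without long Robertson chains]{Topological ubiquity of graphs without long Robertson chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

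\begin{abstract}
A graph $G$ is \emph{topologically ubiquitous} if every graph containing arbitrarily many disjoint subdivisions of $G$ contains infinitely many. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen proved that trees have this property.

We extend their theorem to every connected graph of bounded tree-width, of any cardinality, that does not contain arbitrarily long Robertson chains as topological minors. In particular, every connected graph without infinitely many disjoint cycles is topologically ubiquitous. By an example of Andreae the condition on chains cannot be omitted. We show that connectedness cannot be omitted either, even for forests.
\end{abstract}
\maketitle

\section{Introduction}

Write $G\leq\Gamma$ if the graph $\Gamma$ contains a subdivision of $G$, and $\alpha G$ for the disjoint union of $\alpha$ copies of $G$. The graph $G$ is \emph{$\leq$-ubiquitous} if every $\Gamma$ with $nG\leq\Gamma$ for all $n\in\N$ satisfies $\aleph_0G\leq\Gamma$. Ubiquity for subgraphs and for minors is defined in the same way.

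The subject begins with Halin's theorem that the ray is ubiquitous \cite{H65}. For topological minors, ubiquity was proved for subcubic trees by Halin \cite{H75}, for locally finite trees by Andreae \cite{A79}, and for all trees by Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen \cite{I}. Andreae also proved it for countable rayless graphs (see the introduction of \cite{III}).

Most later work concerns Andreae's Ubiquity Conjecture \cite{A02}, that connected locally finite graphs are ubiquitous for minors. It holds for those of bounded tree-width \cite{III}, and it fails without connectedness \cite{C}. For subcubic graphs the two relations coincide. In general they behave differently, as follows. Let $\Delta_k$ be the \emph{chain of $k$ triangles}, obtained from a path $v_0\dots v_k$ by adding a new common neighbour for the ends of each edge. Take a one-way infinite chain of triangles and attach a path of length two at every $v_i$. This graph has tree-width two, but Andreae showed that it is not $\leq$-ubiquitous (\cite{A13}, see \cite[Figure~1.2]{I}).

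A simple graph contains $\Delta_k$ as a topological minor exactly when it contains the \emph{Robertson chain} of length $k$, the path of length $k$ with every edge doubled. Our main result is that connected graphs of bounded tree-width can fail to be $\leq$-ubiquitous only in the presence of long chains. Here \emph{bounded tree-width} means tree-width at most some integer.

\begin{theorem}\label{t:main}
Let $G$ be a connected graph of bounded tree-width, of any cardinality, such that $\Delta_k\not\leq G$ for some $k\in\N$. Then $G$ is $\leq$-ubiquitous.
\end{theorem}

The theorem of \cite{I} is the case $k=1$. For larger $k$ the graph may have ends of any finite degree, dominated ends, and infinitely connected sets of several vertices. We note two consequences.

\begin{corollary}\label{c:cycles}
Every connected graph without infinitely many disjoint cycles is $\leq$-ubiquitous.
\end{corollary}

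\begin{corollary}\label{c:classes}
Let $\mathcal H$ be a set of finite graphs of minimum degree at least two, and suppose that the class $\mathcal C$ of graphs with no topological minor in $\mathcal H$ has bounded tree-width. Then all connected graphs in $\mathcal C$ are $\leq$-ubiquitous if and only if $\Delta_k\notin\mathcal C$ for some $k$.
\end{corollary}

An adaptation of Carmesin's example \cite{C} shows that connectedness is needed already for $k=1$.

\begin{proposition}\label{p:forest}
There is a finite tree whose disjoint union with a ray is not $\leq$-ubiquitous.
\end{proposition}

The proof of Theorem~\ref{t:main} also gives the following statement. Krill \cite{K} proved it for trees, deducing it from a criterion in terms of labelled well-quasi-ordering.

\begin{theorem}\label{t:kappa}
Let $G$ be as in Theorem~\ref{t:main} and let $\kappa$ be an uncountable cardinal. Then every graph $\Gamma$ either satisfies $\kappa G\leq\Gamma$ or has a set of fewer than $\kappa$ vertices that meets every subdivision of $G$ in $\Gamma$.
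\end{theorem}

Together the two theorems show, for every infinite limit cardinal $\kappa$, that $\kappa G\leq\Gamma$ whenever $\lambda G\leq\Gamma$ for all $\lambda<\kappa$. We do not know whether Theorem~\ref{t:main} holds without the bound on the tree-width. Since subcubic graphs exclude $\Delta_2$, this would imply the Ubiquity Conjecture for subcubic graphs.

Our plan is that of \cite{I}. We use well-quasi-ordering to find self-similarity in $G$, build infinitely many copies of a countable part of $G$ by rerouting rays in one end of $\Gamma$, and finish by transfinite recursion. A subdivision can be stretched along edges but not across vertices, so we need to decompose $G$ along cuts in which only edges move. The idea that excluding Robertson chains provides such cuts is due to Liu and Thomas \cite{LT}, who proved that the finite graphs of bounded tree-width without long chains are well-quasi-ordered by $\leq$. As our graphs are infinite, we prove the form that we need. A second difficulty is that several rays must now be rerouted together and in a prescribed order. For this we use the transition functions and transition boxes of \cite{II,III}, with a Ramsey argument in place of the classification of ends given there.

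Section~\ref{s:prelim} fixes notation. Section~\ref{s:dec} constructs the decomposition, Section~\ref{s:wqo} proves that it is self-similar, and Section~\ref{s:rays} collects the facts on rays. The countable construction is in Section~\ref{s:count}. Section~\ref{s:ind} completes the proofs of Theorems~\ref{t:main} and~\ref{t:kappa}, and Section~\ref{s:ex} proves the remaining statements above.

\section{Preliminaries}\label{s:prelim}

Graphs are simple, and our notation follows \cite{D}. Results from \cite{I} are numbered as in its arXiv version of June 2018. Until Section~\ref{s:ex}, we fix $G$ and $k$ as in Theorem~\ref{t:main}.

\begin{definition}[Points and embeddings]
Let $\dot G$ be obtained from $G$ by subdividing every edge once. We identify its vertex set with $V(G)\cup E(G)$, and call its vertices \emph{points} and its edges \emph{half-edges}.

An \emph{embedding} of a graph $B\subseteq\dot G$ in $\dot\Gamma$ maps the points of $B$ to distinct vertices and its half-edges to paths, so as to form a subdivision of $B$, and maps $V(G)\cap V(B)$ into $V(\Gamma)$. Embeddings in subgraphs of $\dot G$ are defined likewise, with $\Gamma=G$.
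\end{definition}

Embeddings can be composed. The images of embeddings of $\dot G$ in $\dot\Gamma$ are exactly the graphs $\dot H$ with $H\subseteq\Gamma$ a subdivision of $G$. We call them \emph{copies} of $G$. From Section~\ref{s:rays} to Section~\ref{s:ind} we work in the subdivided host graph and denote it by $\Gamma$ again. Embeddings are \emph{disjoint} if their images are.

\begin{definition}[Ends]
For an end $\eps$ of $\Gamma$ and a finite vertex set $X$, let $C(X,\eps)$ be the component of $\Gamma-X$ containing tails of the rays in $\eps$, the \emph{$\eps$-rays}. A vertex \emph{dominates} $\eps$ if it has a neighbour in every $C(X,\eps)$, or equivalently, if it lies in $C(X,\eps)$ whenever it is not in $X$. A subgraph is \emph{bounded} if it avoids some $C(X,\eps)$.
\end{definition}

Finite subgraphs are bounded, and so are finite unions of bounded subgraphs. We shall use the following theorem in the form stated in \cite{AJKP}.

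\begin{theorem}[K\v r\'i\v z and Thomas \cite{KT}]\label{t:lean}
Let $b\in\N$. Every finite or infinite graph with a tree-decomposition into parts of size at most $b$ has one, $(T',(V_t))$, which is also \emph{lean}: for all nodes $s,t$ and all sets $Y\subseteq V_s$ and $Y'\subseteq V_t$ of the same size $m$, either there are $m$ disjoint $Y$--$Y'$ paths or some edge of $sT't$ has an adhesion set of size less than $m$.
\end{theorem}

\section{Decompositions along mixed cuts}\label{s:dec}

Fix $w\geq1$ such that $\dot G$ has a tree-decomposition into parts of size at most $w$, and let $N=w+1$. The \emph{weight} of a set $Y$ of points is
\[\|Y\|=N|Y|+|Y\cap V(G)|.\]
Thus edges of $G$ are slightly cheaper than vertices. If $|Y|\leq w$, then $\|Y\|$ determines both $|Y|$ and $|Y\cap V(G)|$.

\begin{lemma}\label{l:weighted}
The graph $\dot G$ has a tree-decomposition $(T',(V_t))$ into parts of size at most $w$ with the following property. If $Y\subseteq V_s$, $Y'\subseteq V_t$ and all adhesion sets along $sT't$ have weight at least $m$, then so does every set separating $Y$ from $Y'$ in $\dot G$.
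\end{lemma}

\begin{proof}
Replace each point $p$ by a clique $K_p$ of size $\|\{p\}\|$, and join the cliques of adjacent points completely. By Theorem~\ref{t:lean}, the resulting graph has a lean tree-decomposition $(T',(\hat V_t))$ into parts of size at most $w(N+1)<(w+1)N$. Put $V_t=\{p\colon K_p\subseteq\hat V_t\}$, so $|V_t|\leq w$. Since every finite clique lies in some part, this is a tree-decomposition of $\dot G$. In the situation of the lemma, leanness gives $m$ disjoint paths between $\bigcup_{p\in Y}K_p$ and $\bigcup_{p\in Y'}K_p$. Each of them meets the clique of some point of the separator.
\end{proof}

Root $T'$. Let $J_t$ be the intersection of $V_t$ with the part at the parent of $t$, with $J_t=\emptyset$ at the root. Let $A_t$ be the set of vertices of $G$ that occur only in parts at or above $t$.

\begin{definition}[Branches]
The nodes of the rooted tree $T$ are the pairs $x=(t,C)$, where $C=C_x$ is the vertex set of a component of $G[A_t]$. The children of $x$ are the nodes $(t',C')$ with $t'$ a child of $t$ and $C'\subseteq C$. Put
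\begin{align*}
Z_x&=N_G(C)\cap J_t,\\
F_x&=\{vu\in E(G)\colon v\in C,\ u\notin C\cup Z_x\},\\
I_x&=C\cup\{vu\in E(G)\colon v\in C,\ u\in C\cup Z_x\}.
\end{align*}
We call $I_x$ the \emph{interior} and $\partial_x=Z_x\cup F_x$ the \emph{boundary} of $x$. The \emph{weight} of $x$ is $\|\partial_x\|$. The \emph{branch} $B_x$ is the graph on $I_x\cup\partial_x$ formed by the half-edges with an end in $I_x$. Let $W_x$ be the set of points of $B_x$ in the interior of no child of $x$, and let $D_x$ be the graph on $W_x$ formed by the half-edges of $B_x$ in the branch of no child.
\end{definition}

The branch at the root is $\dot G$.

\begin{lemma}\label{l:basic}
The following hold.
\begin{enumerate}
\item\label{b1} For $x=(t,C)$, the set $I_x$ is connected in $\dot G$ and has neighbourhood $\partial_x\subseteq J_t$. Every point of $F_x$ has degree one in $B_x$.
\item\label{b2} If $y$ is a child of $x$, then $I_y\subseteq I_x$, $B_y\subseteq B_x$ and $\partial_y\subseteq W_x$, and $B_y$ avoids the interiors of all other children of $x$. Moreover, $|W_x|\leq w+\binom w2$.
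\item\label{b3} The interiors along any upward ray in $T$ have empty intersection.
\item\label{b4} If $u\leq x\leq y$, then $Z_u\cap Z_y\subseteq Z_x$.
\item\label{b5} If $x\leq y$ and all nodes of $xTy$ have weight at least $m$, then so does every set separating $\partial_x$ from $\partial_y$ in $\dot G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $vu\in F_x$ with $v\in C$. Then $u\notin A_t\cup J_t$, so $u$ lies in no part at or above $t$. The point $vu$ shares a part with $v$ and a part with $u$, so it lies in $J_t$. The rest is immediate.

(2) The vertices of $G$ in $V_t$ lie in $A_t\cup J_t$. Hence $Z_y\subseteq C\cup Z_x$, which gives $I_y\subseteq I_x$ and $B_y\subseteq B_x$. For another child $y'$, the sets $C_y$ and $C_{y'}$ avoid each other and $V_t\supseteq Z_y\cup Z_{y'}$. So $B_y$ avoids $I_{y'}$, and $\partial_y\subseteq W_x$ follows. A vertex of $C\setminus V_t$ lies in $C_y$ for some child $y$, and its edges lie in $I_y$ or in $F_y\subseteq V_t$. Thus every point of $W_x$ lies in $V_t$ or is an edge with both ends in $V_t$.

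(3) Each vertex of $G$ lies in $A_t$ for only finitely many $t$, and every edge in $I_x$ has an end in $C_x$.

(4) A vertex of $Z_u\cap Z_y$ lies in $J_t$ for $x=(t,C)$ and has a neighbour in $C_y\subseteq C$.

(5) This follows from (1) and Lemma~\ref{l:weighted}.
\end{proof}

Consequently the graphs $D_x$ cover $\dot G$ and partition its half-edges, and a branch $B_c$ meets the graphs $D_u$ with $u\not\geq c$ only in $\partial_c$.

The \emph{run} of a node $x$ consists of the nodes $u\leq x$ of the same weight as $x$ such that $uTx$ has no node of smaller weight. Let $\nu(x)$ be the number of distinct sets $Z_u$ with $u$ in the run of $x$. The next lemma is the only place where we use that $\Delta_k\not\leq G$.

\begin{lemma}\label{l:runs}
The function $\nu$ is bounded.
\end{lemma}

\begin{proof}
Suppose not, and let $p=k\binom{w+1}2+1$. By the sunflower lemma, some run contains nodes $x_1<\dots<x_p$ for which the sets $Z_{x_i}$ are distinct and any two of them have the same intersection $Z$. These nodes have a common weight $Nd+a$, where $d=|\partial_{x_i}|$ and $a=|Z_{x_i}|>|Z|$. Consider the disjoint vertex sets
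\[Y=V(G)\setminus(C_{x_1}\cup Z)\quad\text{and}\quad Y'=(C_{x_p}\cup Z_{x_p})\setminus Z.\]

Suppose that a set $F$ of at most $d-|Z|$ edges separates $Y$ from $Y'$ in $G-Z$. Each point of $\partial_{x_1}\setminus Z$ lies in $Y$ or is an edge with an end in $Y$, and the same holds for $\partial_{x_p}\setminus Z$ and $Y'$. So $Z\cup F$ separates $\partial_{x_1}$ from $\partial_{x_p}$ in $\dot G$. Its weight is at most $Nd+|Z|$, contrary to Lemma~\ref{l:basic}\ref{b5}.

By Menger's theorem, $G-Z$ therefore contains $d-|Z|+1$ edge-disjoint $Y$--$Y'$ paths. Choose them with least total length. Then any two of them visit their common vertices in the same order. Indeed, if $u$ precedes $v$ on $P$ and follows it on $P'$, then the walks $PuP'$ and $P'vP$ contain a shorter pair.

Viewed in $\dot G$, each of our paths starts outside $I_{x_i}$ and ends in $B_{x_i}$, so it meets $\partial_{x_i}\setminus Z$. This set has $d-|Z|$ points. Thus for each $i$ two of the paths share a point of it, necessarily a vertex of $Z_{x_i}\setminus Z$. These vertices are distinct for distinct $i$. By the choice of $p$, some two paths share at least $k+1$ vertices. Their segments between consecutive common vertices form a chain of at least $k$ cycles, so $\Delta_k\leq G$, a contradiction.
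\end{proof}

\begin{definition}[Levels]
The \emph{level} of $x$ is the pair $\ell(x)=(\|\partial_x\|,\nu(x))$. We order the finitely many levels lexicographically. Write $x\gap y$ if $x\leq y$, $\ell(x)=\ell(y)$, and no node of $xTy$ has smaller level. This is a partial order.
\end{definition}

\begin{lemma}\label{l:connect}
If $x\gap y$, then $Z_x=Z_y$, and $B_x-I_y$ contains $|F_x|=|F_y|$ disjoint $F_x$--$F_y$ paths that avoid $Z_x$.
\end{lemma}

\begin{proof}
The run of $x$ is contained in that of $y$, and $\nu(x)=\nu(y)$. So $Z_y=Z_u$ for some $u$ in the run of $x$. By Lemma~\ref{l:basic}\ref{b4} we have $Z_y\subseteq Z_x$, and equality holds since the weights agree. Let $d=|\partial_x|=|\partial_y|$. A set of fewer than $d$ points has weight at most $(d-1)(N+1)<Nd$. By Lemma~\ref{l:basic}\ref{b5} and Menger's theorem there are $d$ disjoint $\partial_x$--$\partial_y$ paths. Those meeting $Z_x$ are trivial. All lie in $B_x-I_y$, because $\partial_x$ and $\partial_y$ are the neighbourhoods of $I_x\supseteq I_y$.
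\end{proof}

We now enumerate all boundaries, working up the tree. If a node $y$ has a strict $\gap$-predecessor, let $x$ be the nearest one. Fix paths as in Lemma~\ref{l:connect}, add the trivial paths at $Z_x$, and enumerate $\partial_y$ so that these paths join the $i$th point of $\partial_x$ to the $i$th point of $\partial_y$. Otherwise enumerate $\partial_y$ arbitrarily. By concatenation we obtain such a system of paths whenever $x\gap y$, and we call it the \emph{$x$--$y$ connection}. From now on boundaries are tuples.

\begin{definition}
An embedding of $B_x$ in $B_y$ is \emph{rooted} if it maps the tuple $\partial_x$ onto the tuple $\partial_y$. We write $B_x\leq_r B_y$ if there is one.
\end{definition}

If $x\gap y$, then $B_y\leq_r B_x$: prolong the unique half-edge of $B_y$ at each point of $F_y$ along the $x$--$y$ connection.

\section{Well-quasi-orders and self-similarity}\label{s:wqo}

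Recall that a quasi-order is a \emph{well-quasi-order} if every infinite sequence in it has an infinite non-decreasing subsequence. Every subset of a well-quasi-order has a finite \emph{basis}, that is, a finite subset with an element below each of its elements.

\begin{theorem}\label{t:wqo}
The relation $\leq_r$ is a well-quasi-order on the branches.
\end{theorem}

This is a gap-condition statement in the sense of Friedman (see \cite{S2}). Thomas \cite{T} proved an infinitary version of Friedman's theorem for use with minors. We give a direct argument, based on Friedman's device of minimising at each level in turn.

We need three facts from Nash-Williams' theory of better-quasi-orders \cite{NW1,NW2}, in the form given by Simpson \cite{S1}. An \emph{array} in a quasi-order $(Q,\sqsubseteq)$ is a map $f$ from the infinite subsets of an infinite set $A\subseteq\N$ to $Q$ such that each value $f(X)$ is determined by a finite initial segment of $X$. A \emph{restriction} is obtained by shrinking $A$. The array is \emph{bad} if $f(X)\not\sqsubseteq f(X^-)$ for all $X$, where $X^-=X\setminus\{\min X\}$. If there is no bad array, then $Q$ is well-quasi-ordered.
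\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*)]
\item\label{B1} An array with finitely many values has a constant restriction.
\item\label{B2} Let $<'$ be a well-founded strict partial order on $Q$ contained in $\sqsubseteq$. Write $g<'f$ if the domain of $g$ is contained in that of $f$ and $g(X)<'f(X)$ on it, and define $g\leq'f$ likewise. Call a bad array $f$ \emph{minimal} if there is no bad $g<'f$. Then for every bad $f$ there is a minimal bad $g\leq'f$.
\item\label{B3} Quasi-order the transfinite sequences in $Q$ by termwise domination along a strictly increasing map. If $s$ is a bad array of such sequences, then there is a bad array $g$ in $Q$, defined on the domain of a restriction of $s$, such that $g(X)$ is always a term of $s(X)$.
\end{enumerate}
Simpson works with Borel arrays. This makes no difference, as each of them restricts to an array in our sense.

Enumerate each set $W_x$. In terms of this enumeration, the \emph{shape} of $x$ records the graph $D_x$, which of its points are vertices of $G$, and the tuple $\partial_x$. The \emph{position} of a child $c$ of $x$ records the tuple $\partial_c$. There are finitely many shapes and positions. We define relations $\lesssim_\alpha$ and $\leadsto_\alpha$ on $T$ by recursion on the ordinal $\alpha$.
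\begin{itemize}
\item $x\lesssim_\alpha y$ if $\ell(x)=\ell(y)$ and for all $\gamma<\alpha$ and all $x'\pag x$ there is $y'\pag y$ with $x'\leadsto_\gamma y'$.
\item $x\leadsto_\alpha y$ if $x$ and $y$ have the same shape and there is a position-preserving injection $\varphi$ from the children of $x$ to those of $y$ with $c\lesssim_\alpha\varphi(c)$ for all $c$.
\end{itemize}
By induction, all these relations are quasi-orders. Hence $x\gap y$ implies $y\lesssim_\alpha x$. The relations $\lesssim_\alpha$ decrease with $\alpha$, so we may fix $\theta$ such that $\lesssim_\theta$ and $\lesssim_{\theta+1}$ coincide.

\begin{lemma}\label{l:assemble}
If $x\lesssim_\theta y$, then $B_x\leq_r B_y$.
\end{lemma}

\begin{proof}
Put $\varphi(x)=y$. Given $u\geq x$ with $u\lesssim_\theta\varphi(u)$, use $u\lesssim_{\theta+1}\varphi(u)$ to choose $\psi(u)\pag\varphi(u)$ with $u\leadsto_\theta\psi(u)$. Define $\varphi$ on the children of $u$ by the corresponding injection. Let $H_u$ be the union of $D_{\psi(u)}$ and the $\varphi(u)$--$\psi(u)$ connection.

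Apart from $\partial_{\varphi(u)}$, the graph $H_u$ lies in $I_{\varphi(u)}\setminus\bigcup_cI_{\varphi(c)}$, where $c$ ranges over the children of $u$. These sets are pairwise disjoint and avoid $\partial_y$. Shapes and positions are preserved, so the graphs $D_{\psi(u)}$ are isomorphic to the $D_u$ and are put together as in $B_x$, except that the connections are inserted at the boundaries. A nontrivial inserted path corresponds to a point of some $F_u$, and only prolongs the unique half-edge of $B_u$ at that point. So $\bigcup_uH_u$ is the image of a rooted embedding of $B_x$ in $B_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wqo}]
Let $Q$ be the set of pairs $(x,\alpha)$ with $x\in T$ and $\alpha\leq\theta$. Quasi-order it by letting $(x,\alpha)\sqsubseteq(y,\beta)$ if $\alpha\leq\beta$ and $x\lesssim_\alpha y$. By Lemma~\ref{l:assemble} it suffices to show that $Q$ has no bad array. Suppose that it has one. By \ref{B1} we may confine ourselves to bad arrays whose nodes all have the same level, the \emph{level} of the array.

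Put $(y,\gamma)<'(x,\alpha)$ if $x\gap y$ and $\gamma<\alpha$. This order is as required in \ref{B2}. Call a bad array $g$ a \emph{successor} of $f$ if its domain is contained in that of $f$ and, whenever $f(X)=(x,\alpha)$ and $g(X)=(y,\gamma)$, we have $\gamma<\alpha$, $x\leq y$, and $\ell(u)\geq\ell(x)$ for all $u$ with $x\leq u<y$. In particular, every bad $g<'f$ is a successor of $f$.

We claim that every bad array $f(X)=(x(X),\alpha(X))$ has a successor. By \ref{B1} and the well-ordering of the ordinals, we may restrict $f$ so that always $\alpha(X)\leq\alpha(X^-)$. Then $x(X)\not\lesssim_{\alpha(X)}x(X^-)$. So there are $\gamma(X)<\alpha(X)$ and $x'(X)\pag x(X)$ such that no $y'\pag x(X^-)$ satisfies $x'(X)\leadsto_{\gamma(X)}y'$. Choose them as functions of $f(X)$ and $f(X^-)$, and restrict so that the shape of $x'(X)$ is constant. Let $s(X)$ list the pairs
\[\bigl(\text{position of }c,\ (c,\gamma(X))\bigr)\]
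for the children $c$ of $x'(X)$, in a fixed well-order of $T$. We compare positions by equality. If $s(X^-)$ dominated $s(X)$, we would have $x'(X)\leadsto_{\gamma(X)}x'(X^-)$, contrary to our choice. So $s$ is bad. By \ref{B3} and \ref{B1} there is a bad array of its terms with constant position and level. Its second coordinates form a successor of $f$, as claimed.

Let $j(f)$ be the least level of an array reachable from $f$ by zero or more successor steps. Choose $f$ with $j=j(f)$ maximal. Then $j(g)=j$ for every $g$ reachable from $f$. Take such a $g$ of level $j$. If $g$ is not minimal, then \ref{B2} provides a minimal bad $g'<'g$, so we may assume that $g$ is minimal. Take a successor of $g$, and an array $h$ of level $j$ reachable from it. All arrays on the way have level at least $j$. Hence so have all nodes between those of $g(X)$ and $h(X)$. Thus $h<'g$, a contradiction.
\end{proof}

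We draw two consequences, analogous to those drawn for trees in \cite[Section~3]{I}.

\begin{definition}[Recurrent nodes]
A node $x$ is \emph{recurrent} if there are distinct nodes $x\gap x^1\gap x^2\gap\cdots$ with $B_x\leq_r B_{x^n}$ for all $n$. For each recurrent node we fix such nodes and rooted embeddings.
\end{definition}

\begin{corollary}\label{c:recurrent}
Every upward ray in $T$ contains a recurrent node.
\end{corollary}

\begin{proof}
Take the least level that occurs infinitely often on the ray. Its nodes on a suitable tail form a $\gap$-chain, to which we apply Theorem~\ref{t:wqo}.
\end{proof}

Let $x$ be recurrent. Then $F_x\neq\emptyset$, since otherwise the sets $I_{x^n}$ would all be the same component of $\dot G-Z_x$. For $f\in F_x$, the connections lead from $f$ through points $f^n\in F_{x^n}$. By Lemma~\ref{l:basic}\ref{b3} they form a ray. Let $R_f=R^x_f$ be this ray without its first point $f$. The rays $R_f$ are disjoint, lie in $I_x$, and have tails in every $I_{x^n}$.

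For an embedding $g$ defined on any branch $B_y$, write $g^\circ(y)=g(B_y)-g(\partial_y)$. This graph is connected. If $x$ is recurrent, the graphs $g^\circ(x^n)$ are nested and have empty intersection. So the rays $g(R_f)$, which we call the \emph{rays of $g$ at $x$}, all lie in one end $\omega$, and for every finite $X$ we have
\begin{equation}\label{e:converge}
g^\circ(x^n)\subseteq C(X,\omega)\quad\text{for all large }n.
\end{equation}
The \emph{$n$th shift} of $g$ at $x$ is the composition of $g$ with the rooted embedding of $B_x$ in $B_{x^n}$. It agrees with $g$ on $Z_x$ and maps $f\in F_x$ to $g(f^n)$. It avoids the part of $g(R_f)$ before $g(f^n)$.

\begin{definition}[Multiplicity]
Let $c$ and $c'$ be children of the same node, possibly equal. We call $c'$ a \emph{substitute} for $c$ if the tuples $\partial_c$ and $\partial_{c'}$ are equal and $B_c\leq_r B_{c'}$. The \emph{multiplicity} $\mu(c)$ is the number of substitutes for $c$.
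\end{definition}

\begin{corollary}\label{c:mult}
The children of a node have only finitely many different multiplicities. Finitely many of them have finite multiplicity, and for infinite $\kappa$ at most $\kappa$ of them have multiplicity $\kappa$. If $\mu(c)$ is infinite, then $F_c=\emptyset\neq Z_c$.
\end{corollary}

\begin{proof}
There are finitely many positions, so substitution well-quasi-orders the children, and $\mu$ is non-increasing along it. Hence there is no sequence of children with strictly increasing $\mu$. For the second statement, take a finite basis of the set of children in question and count the substitutes for its elements. Finally, an edge of $G$ lies in $F_c$ for at most two children $c$, and $G$ is connected.
\end{proof}

\section{Linkages and orderings of rays}\label{s:rays}

Fix an end $\eps$ of $\Gamma$. A \emph{ray tuple} is a finite sequence of disjoint $\eps$-rays. The letter $X$ always denotes a finite vertex set.

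\begin{definition}[Continuations]
A ray tuple $(R_i')$ is a \emph{continuation} of $\cR=(R_i)$ \emph{after $X$} if each $R_i'$ starts with a non-empty initial segment of $R_i$ containing all vertices of $R_i$ in $X$, and has no further vertex in $X$. It \emph{ends in} $\cS=(S_i)$ if $R'_i$ and $S_i$ share a tail for all $i$. We write $\cR\to\cS$ if for every $X$ some continuation of $\cR$ after $X$ ends in $\cS$.
\end{definition}

Note that $R'_i\subseteq R_i\cup C(X,\eps)$. A continuation after a superset of $X$ is a continuation after $X$, and so is a continuation after $X$ of a continuation after $X$. In the terminology of \cite{II,III}, $\cR\to\cS$ says that the identity is a transition function.

\begin{lemma}[{Linking lemmas \cite[Lemmas~4.3 and~4.4]{I}}]\label{l:link}
Let $\cR$ be a ray tuple and let $X$ be finite.
\begin{enumerate}
\item\label{weak} For every ray tuple $\cS$ of the same length, some continuation of $\cR$ after $X$ ends in a reordering of $\cS$.
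\item\label{strong} For every $a\in\N$ there is $a'\in\N$ with the following property. Given $a'$ disjoint subgraphs of $\Gamma-X$, each containing an $\eps$-ray, some continuation of $\cR$ after $X$ avoids $a$ of them.
\end{enumerate}
\end{lemma}

Continuations can be \emph{spliced}. Let $\cR'$ be a continuation of $\cR$ after $X$ that ends in $\cS$. Let $X'\supseteq X$ contain each $R'_i$ and $S_i$ up to and including the first vertex $v_i$ of a common tail. If $\cS'$ is a continuation of $\cS$ after $X'$, then the rays $R_i'v_iS_i'$ form a continuation of $\cR$ after $X$. It ends in $\cS'$ and has all its vertices in $X'$ or on $\cS'$.

\begin{lemma}\label{l:equiv}
The relation $\to$ is an equivalence relation, and every ray tuple is equivalent to a reordering of every other of the same length. For each $\cR$ there is a finite $X$ such that all continuations of $\cR$ after $X$ are equivalent to $\cR$.
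\end{lemma}

\begin{proof}
The relation is reflexive, and it is transitive by splicing. As there are only finitely many permutations, Lemma~\ref{l:link}\ref{weak} shows that $\cR\to\cS^\sigma$ for some reordering $\cS^\sigma$ of $\cS$. If $\cR\to\cS$, choose $\sigma$ with $\cS\to\cR^\sigma$. Then $\cR\to\cR^\sigma$, so $\cR^\sigma\to\cR^{\sigma^2}\to\dots\to\cR$, and hence $\cS\to\cR$.

For the last statement, choose $X$ to witness $\cR\not\to\cR^\sigma$ for all $\sigma$ for which this holds. Let $\cR'$ be a continuation of $\cR$ after $X$, and choose $\sigma$ with $\cR'\to\cR^\sigma$. Then a continuation of $\cR$ after $X$ ends in $\cR^\sigma$. So $\cR\to\cR^\sigma\to\cR'$.
\end{proof}

Equivalence depends only on the tails of the rays. It is preserved under passing to corresponding subsequences and under permuting both tuples in the same way.

For the next two lemmas, assume that there are ray tuples of every length.

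\begin{lemma}\label{l:straight}
One can choose an equivalence class of ray tuples of each length, whose members we call \emph{straight}, so that all subsequences of straight tuples are straight.
\end{lemma}

\begin{proof}
There are finitely many classes of each length. By Ramsey's theorem there is, for every $M$, a ray tuple of length $M$ in which any two subsequences of equal length are equivalent. This gives a suitable choice for all lengths up to $M$. Now apply K\H onig's infinity lemma.
\end{proof}

By Lemma~\ref{l:equiv}, every finite set of disjoint $\eps$-rays has a straight ordering.

\begin{definition}[Bundles]
A finite non-empty set $\cB$ of disjoint $\eps$-rays in $H\subseteq\Gamma$ is a \emph{bundle in $H$} if, for every partition of $\cB$ into two non-empty classes, some two rays from different classes are joined in $H$ by infinitely many disjoint paths that meet no other ray of $\cB$.
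\end{definition}

If the rays of an embedding $g$ at a recurrent node $x$ are $\eps$-rays, then they form a bundle in $g^\circ(x)$. Indeed, each $g^\circ(x^n)$ is connected and meets them all, and these nested graphs have empty intersection.

\begin{lemma}[Ordering lemma]\label{l:order}
There is $q\in\N$ such that for every $n$ there is $M$ with the following property. Let $(P_1,\dots,P_M)$ be straight, and consider finitely many bundles in subgraphs that are disjoint from each other and from the $P_l$. Then the set of all these rays has a straight ordering in which all but at most $q$ of the bundles are intervals, and some $n$ of the $P_l$ appear in the order of their indices.
\end{lemma}

\begin{proof}
This is trivial if every ray tuple is straight. So suppose that some ray tuple of length $r$ is not, and put $q=2r$. Take any straight ordering of our rays.

Suppose that a bundle contains none of the first $r$ or last $r$ rays and is not an interval. Then there are rays $R'<R<R''$ such that $R'$ and $R''$ are joined by infinitely many disjoint paths meeting no other ray in the ordering. Given $1\leq i<r$, choose $i-1$ rays before $R'$ and $r-i-1$ rays after $R''$. The paths show that
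\[(\dots,R',R,\dots)\to(\dots,R'',R,\dots),\]
where the dots stand for the chosen rays. Both the left-hand tuple and $(\dots,R,R'',\dots)$ are straight. So exchanging the entries $i$ and $i+1$ preserves straightness of tuples of length $r$. As $i$ was arbitrary, all these tuples are straight, a contradiction. Hence all but at most $q$ bundles are intervals.

By the Erd\H os--Szekeres theorem, if $M$ is large then as many of the $P_l$ as we wish appear in increasing or in decreasing order of their indices. If the reverse of every straight tuple is straight, we reverse our ordering if necessary. Otherwise there is $r'$ such that no straight tuple of length $r'$ has a straight reverse. Then no $r'$ of the $P_l$ appear in decreasing order.
\end{proof}

Finally we record a variant of \cite[Lemmas~4.5 and~4.6]{I}.

\begin{lemma}\label{l:dom}
Suppose that infinitely many vertices dominate $\eps$. Let $(R_1,\dots,R_d)$ be a ray tuple and let $X$ be finite.
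\begin{enumerate}
\item\label{d1} The tuple has a continuation after $X$ each of whose rays contains a vertex dominating $\eps$.
\item\label{d2} If $y_1,\dots,y_d\in X$ are distinct and dominate $\eps$, then there are disjoint rays $L_i$ such that $L_i$ starts at $y_i$, otherwise lies in $C(X,\eps)$, and shares a tail with $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two dominating vertices are joined by a path with interior in any given $C(X',\eps)$. So from any $d$ dominating vertices we can greedily grow disjoint rays that otherwise lie in $C(X',\eps)$ and contain infinitely many dominating vertices each. These are $\eps$-rays, and Lemma~\ref{l:link}\ref{weak} gives (1).

For (2), choose distinct dominating vertices $y'_1,\dots,y_d'$ in $C(X,\eps)$. For all $i,j$ choose a $y_i$--$y'_j$ path, so that these paths have disjoint interiors lying in $C(X\cup\{y'_1,\dots,y'_d\},\eps)$. Let $X'$ consist of $X$ and their vertices. Grow rays from the $y'_j$ as above, and continue them after $X'$ so that they end in the $R_i$ in some order. If the ray from $y'_j$ ends in $R_i$, prepend the $y_i$--$y'_j$ path to it.
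\end{proof}

\section{Countable subtrees}\label{s:count}

Let $T_0$ be the subtree of $T$ consisting of the nodes $x$ such that all non-root nodes $u\leq x$ have countable multiplicity. It is countable by Corollary~\ref{c:mult}.

\begin{definition}[Partial copies]
For a subtree $U$ of $T$, an embedding $h$ of $\bigcup_{u\in U}D_u$ in $\Gamma$ is \emph{suitable on $U$} if for each $u\in U$ some embedding of $B_u$ agrees with $h$ on $W_u$. If $U$ contains the root or is empty, we call $h$ a \emph{partial copy on $U$}. An \emph{exit} of $U$ is a node outside $U$ whose parent is in $U$. The only exit of the empty tree is the root.
\end{definition}

Every restriction of an embedding of a branch to such a union is suitable. A partial copy on $T$ is an embedding of $\dot G$.

\begin{theorem}\label{t:count}
If $\Gamma$ contains $n$ disjoint copies of $G$ for every $n\in\N$, then there are infinitely many disjoint partial copies on $T_0$.
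\end{theorem}

We may assume that $\Gamma$ does not contain infinitely many disjoint copies of $G$. Since $G$ is connected, \cite[Lemmas~5.4 and~5.5]{I}, applied before subdividing the host graph, give an end $\eps$ such that
\begin{equation}\label{e:conc}
\text{every $C(X,\eps)$ contains arbitrarily many disjoint copies of $G$.}
\end{equation}
In this section we consider only exits that lie in $T_0$.

\subsection{Preprocessing}

For $x\in T_0$, let $K(x)$ be the smallest subtree that contains $x$ and, with each of its nodes, all non-recurrent children of finite multiplicity. It is finite by Corollaries~\ref{c:recurrent} and~\ref{c:mult} and K\H onig's lemma. Let $E(x)$ be the finite set of its exits of finite multiplicity. These are all recurrent.

\begin{lemma}\label{l:tidy}
Let $x\in T_0$ and let $g$ be an embedding of $B_x$. There are a subtree $U$ with $K(x)\subseteq U\subseteq T_0$ and least node $x$, and a suitable embedding $p$ on $U$, with the following properties. The image of $p$ is bounded and contained in that of $g$, and $p$ agrees with $g$ on $D_u$ for all $u\in K(x)$. The exits of $U$ are of two kinds.
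\begin{itemize}
\item The \emph{ray exits} are the $c\in E(x)$ at which the rays of $g$ are $\eps$-rays. For these, $g^\circ(c)$ avoids the image of $p$.
\item The other exits $c$ are \emph{near exits}: they satisfy $F_c=\emptyset\neq Z_c$, and for every finite $X$ some embedding $g'$ of $B_c$ agrees with $p$ on $\partial_c$ and has $g'^{\circ}(c)\subseteq C(X,\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the restriction of $g$ to $K(x)$. For some exits $c$ of $K(x)$ we shall give a new embedding of $B_c$ that agrees with $g$ on $\partial_c$. We then add all nodes of $T_0$ at or above $c$ to $U$, and define $p$ on them by this embedding.

Let $c\in E(x)$, and suppose that the rays of $g$ at $c$ are not $\eps$-rays. By \eqref{e:converge}, $g^\circ(c^n)$ is bounded for some $n$. Take the $n$th shift of $g$ at $c$, and prolong its half-edges at $F_c$ along the image of the $c$--$c^n$ connection. This embeds $B_c$ in a bounded subgraph of $g(B_c)$.

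Now fix $u\in K(x)$ and consider its children $c$ with $\mu(c)=\aleph_0$. If for every finite $X$ some substitute $c'$ for $c$ has $g^\circ(c')\subseteq C(X,\eps)$, we leave $c$ as a near exit. The embeddings $g'$ are obtained by composing $g$ with rooted embeddings of $B_c$ in $B_{c'}$.

Call the remaining children of multiplicity $\aleph_0$ \emph{far}. They have a finite basis with respect to substitution. So there is one finite $X$ such that no substitute $c'$ for a far child has $g^\circ(c')\subseteq C(X,\eps)$. The graphs $g^\circ(c')$ are connected and disjoint, so all but finitely many of them avoid $X$ and hence avoid $C(X,\eps)$. There are countably many far children, and only finitely many children of finite multiplicity. We can therefore choose distinct substitutes $c'$ for the far children $c$, each of infinite multiplicity and with $g^\circ(c')$ avoiding $C(X,\eps)$. Embed each $B_c$ in $g(B_{c'})$.

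The new embeddings use disjoint interiors, none of them that of a ray exit. The image of $p$ lies in a finite union of bounded graphs.
\end{proof}

We shall construct partial copies $h_i$ on subtrees $U_i\subseteq T_0$, for $i\in\N$, starting with $U_i=\emptyset$. At every stage only finitely many $U_i$ are non-empty, and the following hold.
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item The $h_i$ are disjoint and have bounded images.
\item Every exit of a non-empty $U_i$ arose as a near exit or a ray exit in an application of Lemma~\ref{l:tidy}. There are finitely many ray exits altogether.
\item For each ray exit $c$ of $U_i$ and each $f\in F_c$ we have a \emph{lead}, which is a path or ray starting at a neighbour of $h_i(f)$. All leads are disjoint from each other and from the partial copies.
\end{enumerate}

To \emph{serve} an exit $c$ of $U_i$, we find an embedding $g$ of $B_c$ such that
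\begin{equation}\label{e:serve}
\parbox{.82\textwidth}{$g$ agrees with $h_i$ on $\partial_c$, and $g^\circ(c)$ avoids all partial copies and the leads of all other exits.}
\end{equation}
While finding $g$ we may change the leads, subject to (iii). We then extend $h_i$ by the embedding $p$ that Lemma~\ref{l:tidy} provides for $g$, and discard any leads of the exit served. The leads of a new ray exit $c'$ are the rays of $g$ at $c'$. This preserves (i)--(iii).

List $\N\times T_0$ so that every pair occurs infinitely often. At each occurrence of $(i,c)$, serve $c$ if it is then an exit of $U_i$. By induction on its height, every node of $T_0$ eventually belongs to every $U_i$. In the limit we obtain the partial copies required in Theorem~\ref{t:count}. It remains to show that exits can always be served, for which we maintain one more condition in each of two cases.

\subsection{Infinitely many vertices dominate $\eps$}

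Here the additional condition is that all leads are finite paths ending at vertices that dominate $\eps$. Let $c$ be an exit of $U_i$. Choose a finite $X$ that contains all leads and is such that the partial copies avoid $C(X,\eps)$.

If $c$ is the root or a near exit, then \eqref{e:conc} or the definition of near exits gives an embedding $g$ that agrees with $h_i$ on $\partial_c$ and has $g^\circ(c)\subseteq C(X,\eps)$. This satisfies \eqref{e:serve}.

If $c$ is a ray exit, let $e$ be the embedding from which it arose. So $e$ agrees with $h_i$ on $\partial_c$, and its rays at $c$ are $\eps$-rays. By Lemma~\ref{l:dom}\ref{d2}, we can extend the leads of this exit within $C(X,\eps)$ to disjoint rays $L_f$, for $f\in F_c$, where $L_f$ shares a tail with $e(R_f)$. Choose $n$ so large that each $e(f^n)$ lies on the common tail, and that $e^\circ(c^n)$ lies in $C(X,\eps)$ and avoids the parts of the $L_f$ before these tails. Take the $n$th shift of $e$ at $c$, and prolong the half-edge at each $f\in F_c$ backwards along $L_f$ to $h_i(f)$. The resulting embedding $g$ satisfies \eqref{e:serve}.

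After extending $h_i$, the new leads are rays. Choose a finite $X'$ such that all partial copies and all old leads avoid $C(X',\eps)$. Continue the new leads after $X'$ by Lemma~\ref{l:dom}\ref{d1}, and stop each at a dominating vertex. This restores the additional condition.

\subsection{Only finitely many vertices dominate $\eps$}

Replacing $\Gamma$ by some $C(X,\eps)$ preserves \eqref{e:conc}, so we may assume that no vertex dominates $\eps$. At a near exit or a ray exit $c$, the image of any vertex of $Z_c$ would have a neighbour in every $C(X,\eps)$. For ray exits this follows from \eqref{e:converge}. Hence there are no near exits, and every ray exit $c$ has $Z_c=\emptyset$.

Suppose that every $C(X,\eps)$ contains a copy of $G$ without an $\eps$-ray. Applied to such a copy, Lemma~\ref{l:tidy} leaves no exits. So every $C(X,\eps)$ contains a partial copy on $T_0$ with bounded image, and we can choose infinitely many disjoint ones in turn. Otherwise, shrinking $\Gamma$ once more, we may assume that every copy of $G$ contains an $\eps$-ray. Then there are ray tuples of every length, and we fix a notion of straightness as in Lemma~\ref{l:straight}.

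\begin{definition}[Abundance]
Let $c$ be recurrent. An ordering $\pi$ of $F_c$ is \emph{abundant} for $c$ if for every $n$ there are disjoint embeddings $e_1,\dots,e_n$ of $B_c$ such that listing the rays of $e_1$ at $c$ in the order $\pi$, then those of $e_2$ in the order $\pi$, and so on, gives a straight ray tuple.
\end{definition}

Our additional condition is the following.
\begin{enumerate}[label=(\roman*),ref=(\roman*),start=4]
\item\label{inv} The leads are $\eps$-rays. They have a straight ordering in which the leads of each ray exit form an interval with an abundant ordering.
\end{enumerate}

By the \emph{bundles of} an embedding $g$ of $B_x$ we mean its sets of rays at those $c\in E(x)$ where these are $\eps$-rays. They become the new leads if $g$ is used to serve $x$.

\begin{lemma}[Selection lemma]\label{l:select}
For all $x\in T_0$ and $r\geq1$ there is $M$ with the following property. Let $(P_1,\dots,P_M)$ be straight, and let $g_1,\dots,g_M$ be embeddings of $B_x$ that are disjoint from each other and from the $P_l$. Then there are indices
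\[l_1<\dots<l_r\leq j<l_{r+1}<\dots<l_{2r}\]
and a straight ordering of $P_{l_1},\dots,P_{l_{2r}}$ together with the bundles of $g_j$, in which $(P_{l_1},\dots,P_{l_r})$ and $(P_{l_{r+1}},\dots,P_{l_{2r}})$ are intervals, ordered as written, and each bundle of $g_j$ is an interval with an abundant ordering.
\end{lemma}

\begin{proof}
For each $c\in E(x)$ and each ordering of $F_c$ that is not abundant, fix a number $n$ for which the definition of abundance fails. Let $b$ be the sum of these numbers and the constant $q$ of Lemma~\ref{l:order}. Put $t=r(|E(x)|+1)$, and let $M$ be given by Lemma~\ref{l:order} for $2t+b$.

Apply that lemma to the $P_l$ and the bundles of all the $g_j$. We obtain a straight ordering in which $P_{m_1},\dots,P_{m_{2t+b}}$ appear in this order, for some $m_1<\dots<m_{2t+b}$. By the choice of $b$, for all but at most $b$ indices $j$ every bundle of $g_j$ is an interval with an abundant ordering. Choose such a $j$ among $m_t,\dots,m_{t+b}$.

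Split $P_{m_1},\dots,P_{m_t}$ into $|E(x)|+1$ groups of $r$ consecutive terms. There are at most $|E(x)|$ bundles of $g_j$, and they are intervals. So one group has no ray of these bundles between its members. Choose such a group among $P_{m_{t+b+1}},\dots,P_{m_{2t+b}}$ too, and restrict the ordering to the two groups and the bundles of $g_j$.
\end{proof}

We now serve an exit $c$ of $U_i$. Let $\cR$ be the tuple of all leads, ordered as in \ref{inv}. Let $r\geq1$ be at least its length, and let $M$ be given by Lemma~\ref{l:select} for $c$ and $r$. Choose a finite $X$ such that the partial copies avoid $C(X,\eps)$. Any continuation of $\cR$ after $X$ is again a system of leads satisfying (iii). In both cases below we prepare all continuations that might be needed before we select $g$. This is the transition box idea of \cite{III}.

\smallskip
\textbf{Case 1: $c$ is the root.}
Take a straight tuple $\cL$ of length $M$. For every subsequence of $\cL$ of the same length as $\cR$, fix a continuation of $\cR$ after $X$ that ends in it. Choose a finite $X'\supseteq X$ large enough for splicing with each of these, and so large that all continuations of $\cL$ after $X'$ are straight (Lemma~\ref{l:equiv}).

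By \eqref{e:conc} and Lemma~\ref{l:link}\ref{strong}, there are disjoint embeddings $g_1,\dots,g_M$ of $\dot G$ in $C(X',\eps)$ and a continuation $(P_1,\dots,P_M)$ of $\cL$ after $X'$ that avoids them. Apply Lemma~\ref{l:select}. By splicing, we obtain a continuation of $\cR$ after $X$ that ends in an initial segment of $(P_{l_1},\dots,P_{l_r})$ and has all its vertices in $X'$ or on the $P_l$. We replace the leads by this continuation. Then $g=g_j$ satisfies \eqref{e:serve}, and the ordering from Lemma~\ref{l:select} shows that \ref{inv} holds after the step.

\smallskip
\textbf{Case 2: $c$ is a ray exit.}
Let $\pi$ be the ordering of its leads, and suppose that $a$ leads precede them in $\cR$ and $a'$ leads follow them. As $\pi$ is abundant, there are disjoint embeddings $e_1,\dots,e_{2M}$ of $B_c$ whose rays at $c$, listed as in the definition, form a straight tuple $\cL$. For every subsequence of $\cL$ of the same length as $\cR$, fix a continuation of $\cR$ after $X$ that ends in it. Let $X'\supseteq X$ be a finite set containing every ray of these continuations up to the first vertex of a tail it shares with the corresponding ray of $\cL$.

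Choose $n$ so large that all the graphs $e_j(B_{c^n})$ lie in $C(X',\eps)$, and all the vertices $e_j(f^n)$ lie on the relevant shared tails. This is possible by \eqref{e:converge}, since $Z_c=\emptyset$. For $1\leq j\leq M$, let $P_j$ be one of the rays of $e_{2j-1}$ at $c$, and let $g_j$ be the $n$th shift of $e_{2j}$ at $c$. Apply Lemma~\ref{l:select} to these. As $l_r\leq j<l_{r+1}$, the tuple
\[\bigl(P_{l_1},\dots,P_{l_a},\ \text{the rays of $e_{2j}$ at $c$ in the order $\pi$},\ P_{l_{r+1}},\dots,P_{l_{r+a'}}\bigr)\]
is a subsequence of $\cL$. Replace the leads by the continuation that we fixed for it.

The leads of the other exits now lie in $X'\cup\bigcup_lP_l$, so they avoid $g_j$. The lead for $f\in F_c$ ends in $e_{2j}(R_f)$, and it first meets the image of $g_j$ in $g_j(f)=e_{2j}(f^n)$. Prolong the half-edge of $g_j$ at each $f\in F_c$ backwards along this lead to $h_i(f)$. The resulting embedding $g$ satisfies \eqref{e:serve}, and its bundles have the same tails as those of $g_j$. In the ordering from Lemma~\ref{l:select}, the leads of each other old exit form an interval with the same order as before. So \ref{inv} holds after the step.

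\smallskip
This completes the proof of Theorem~\ref{t:count}.\qed

\section{The induction argument}\label{s:ind}

In \cite{I} the passage to uncountable trees uses a singular compactness argument. We can avoid this by deciding in advance when each node will be embedded.

Give every non-root node $c$ an ordinal \emph{index}. If $\mu(c)$ is countable, the index is $0$. Otherwise it is an infinite ordinal smaller than $\mu(c)$, and siblings of the same multiplicity receive distinct indices. This is possible by Corollary~\ref{c:mult}. Let $T_\beta$ consist of the nodes $x$ such that all non-root nodes $u\leq x$ have index at most $\beta$, and put $T_{<\beta}=\bigcup_{\gamma<\beta}T_\gamma$. This agrees with our earlier $T_0$, and $T_{<\omega}=T_0$.

Let $\beta$ be infinite. Since the children of a node have only finitely many multiplicities, at most $|\beta|$ of them have index at most $\beta$. Hence $|T_\beta|\leq|\beta|$.

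\begin{lemma}\label{l:step}
Let $\beta$ be an infinite ordinal. Any family of at most $|\beta|$ disjoint partial copies on $T_{<\beta}$ extends to a family of disjoint partial copies on $T_\beta$.
\end{lemma}

\begin{proof}
Every node of $T_\beta\setminus T_{<\beta}$ lies at or above a unique exit $c\in T_\beta$ of $T_{<\beta}$. Such an exit has index $\beta$, so $\mu(c)>|\beta|$. We treat the pairs $(h,c)$, where $h$ is one of our partial copies, in a well-order. At any time, at most $|\beta|$ vertices of $\Gamma$ are in use.

Let $u$ be the parent of $c$. By suitability, some embedding $g$ of $B_u$ agrees with $h$ on $W_u\supseteq\partial_c$. The graphs $g^\circ(c')$, for the $\mu(c)$ substitutes $c'$ for $c$, are disjoint. So one of them avoids all vertices in use. Compose $g$ with a rooted embedding of $B_c$ in this $B_{c'}$, and use the result to extend $h$ to the nodes of $T_\beta$ at or above $c$. The extension is again suitable.
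\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:count} gives $\aleph_0$ disjoint partial copies on $T_{<\omega}$. Apply Lemma~\ref{l:step} for $\beta=\omega,\omega+1,\dots$ in turn, taking unions at limit ordinals. Once $T_\beta=T$, we have infinitely many disjoint copies of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kappa}]
Suppose that every set of fewer than $\kappa$ vertices is avoided by some copy of $G$. Run the same recursion, starting with no partial copies. At each stage $\beta$ with $\omega\leq\beta<\kappa$, after applying Lemma~\ref{l:step}, choose a copy of $G$ that avoids the at most $|\beta|$ vertices in use, and add its restriction to $T_\beta$ to the family. At every stage $\beta$ the family has at most $|\beta|$ members. Once $\beta\geq\kappa$ and $T_\beta=T$, it consists of $\kappa$ disjoint copies of $G$.
\end{proof}

\section{Consequences and an example}\label{s:ex}

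\begin{proof}[Proof of Corollary~\ref{c:cycles}]
Let $G$ be such a graph, and let $X$ be the vertex set of a maximal family of disjoint cycles in it. Then $X$ is finite and $G-X$ is a forest, so $G$ has tree-width at most $|X|+1$. Since $\Delta_{2|X|+1}$ has $|X|+1$ disjoint cycles, it is not a topological minor of $G$. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:classes}]
If $\Delta_k\notin\mathcal C$, then no graph in $\mathcal C$ has $\Delta_k$ as a topological minor, and Theorem~\ref{t:main} applies. Conversely, suppose that $\mathcal C$ contains every $\Delta_k$. In Andreae's graph from the introduction, every finite subgraph of minimum degree at least two lies in some $\Delta_k$. So this graph belongs to $\mathcal C$. It is connected and not $\leq$-ubiquitous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:forest}]
We follow Carmesin \cite{C}, using vertex degrees in place of his non-planar blocks. Let the tree $S$ consist of an edge $pq$, six leaves attached at $p$, and four paths of length two attached at $q$. Let $F$ be the disjoint union of $S$ and a ray. Form $\Gamma$ from the half-grid on $\mathbb Z\times\{0,1,\dots\}$ as follows. For each $a<0$, join $(a,0)$ to a new vertex $p_a$ carrying six leaves. For each $b>0$, join $(b,0)$ to a new vertex $q_b$ carrying four paths of length two.

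There are $n$ disjoint nested paths in the half-grid from $(-i,0)$ to $(i,0)$, for $1\leq i\leq n$, and $n$ disjoint rays above them. So $nF\leq\Gamma$ for all $n$.

The $p_a$ have degree seven, the $q_b$ have degree five, and all other vertices have degree at most four. So every subdivision of $S$ places $p$ at some $p_a$. It places $q$ at some $q_b$, because each $p_{a'}$ has only one neighbour that is not a leaf. It therefore contains a path in the half-grid from $(a,0)$ to $(b,0)$ with $a<0<b$. By planarity, such a path meets every ray of the half-grid that starts at $(0,0)$.

Suppose that $\aleph_0F\leq\Gamma$. One of the rays has a tail in the half-grid, and some ray from $(0,0)$ in the half-grid shares a tail with it. The latter ray meets only finitely many of the infinitely many disjoint subdivisions of $S$, a contradiction.
\end{proof}

\end{document}
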